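\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\renewcommand{\baselinestretch}{1.1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcounter{sct}
\newcommand{\sct}[1]{\par\bigskip\refstepcounter{sct}%
\noindent{\bf \thesct.\ #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Primitive tuples and open orbits]{Primitive tuples and open orbits:\\
a short proof of Popov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of V.\,L.\,Popov relates open orbits in multiple flag varieties
to series of tensor products that contain the trivial module at most once.
We give a short elementary proof of both parts of this theorem. The passage
through categorical and rational quotients is replaced by taking one
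homogeneous component of one algebraic equation.
\end{abstract}

\maketitle

Throughout, $G$ is a semisimple algebraic group, connected and simply
connected. The main theorem of \cite{popov}, Theorem~1 there, says that an
open $G$-orbit in a product of flag varieties forces certain tensor product
multiplicities to be at most $1$, and that the converse holds under a
condition called ampleness. We prove it using only highest weight theory
and Chevalley's theorem on the image of a morphism.
Sections~\ref{basic}--\ref{notation} contain definitions, examples, and
notation. In Section~\ref{main} we state the theorem and compare our
argument with earlier work. The proof occupies Sections~\ref{lemmas}
and~\ref{pf}.

The ground field $k$ is algebraically closed and ${\rm char}\,k=0$.

\sct{Basic definitions}\label{basic}

Let $T\subset B$ be a maximal torus and a Borel subgroup of $G$, and let
${\rm P}_{\gg}$ be the set of nonzero dominant weights. To a dominant weight
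$\lambda$ we attach the simple $G$-module $E_\lambda$, a highest weight
vector $v_\lambda\in E_\lambda$, its orbit
$\mathcal O_\lambda:=G\cdot v_\lambda$, and the stabilizer $P_\lambda$ of
the line $kv_\lambda$. We write $c^0_{\mu_1,\ldots,\mu_d}$ for the
multiplicity of the trivial module in
$E_{\mu_1}\otimes\ldots\otimes E_{\mu_d}$.

Given $(\lambda_1,\ldots,\lambda_d)\in{\rm P}_{\gg}^d$, put
\[
X:=\overline{\mathcal O}_{\lambda_1}\times\ldots\times
\overline{\mathcal O}_{\lambda_d}\subseteq
E_{\lambda_1}\oplus\ldots\oplus E_{\lambda_d},\qquad
Y:=G/P_{\lambda_1}\times\ldots\times G/P_{\lambda_d}.
\]
These are irreducible varieties, on which $G$ acts diagonally. The next two
notions are taken from \cite{popov}.

\begin{definition}\label{prim}
The tuple $(\lambda_1,\ldots,\lambda_d)$ is {\it primitive} if
$c^0_{n_1\lambda_1,\ldots,n_d\lambda_d}\leqslant 1$ whenever
$n_1,\ldots,n_d$ are nonnegative integers.
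\end{definition}

\begin{definition}\label{ample}
The action of $G$ on $X$ is {\it ample} if every invariant rational function
$f\in k(X)^G$ is algebraic over the fraction field of $k[X]^G$, i.e., is a
root of a nonzero polynomial with coefficients in $k[X]^G$.
\end{definition}

\sct{Examples}\label{examples}

The following examples are not needed for the proof. In them $\varpi_i$ is
the $i$th fundamental weight.

\begin{example}
Take $G={\bf SL}_2$ and $\lambda_1=\ldots=\lambda_4=\varpi_1$, so that
$X=(k^2)^4$ and $Y=({\bf P}^1)^4$. The multilinear invariants
$\det(x_1,x_2)\det(x_3,x_4)$ and $\det(x_1,x_3)\det(x_2,x_4)$ are not
proportional, so the tuple is not primitive. Their quotient, a cross-ratio,
rules out an open orbit in~$Y$.
\end{example}

\begin{example}\label{sl4}
Take $G={\bf SL}_4$, $V=k^4$, and
$\lambda_1=\lambda_2=\lambda_3=\lambda:=4\varpi_1+\varpi_2+\varpi_3$. The
points of $\mathcal O_\lambda$ have the form
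\[
u^{\otimes 4}\otimes(u\wedge u')\otimes(u\wedge u'\wedge u'')\in
V^{\otimes 4}\otimes\Lambda^2V\otimes\Lambda^3V.
\]
Given three such points, choose a hyperplane containing their three vectors
$u$. Let $\gamma(t)\in G$ act by $t$ on this hyperplane and by $t^{-3}$ on a
complementary line. The smallest exponents of $t$ on $\Lambda^2V$ and
$\Lambda^3V$ are $-2$ and $-1$. Since $4-2-1>0$, all three points are moved
to $0$ by $\gamma(t)$ as $t\to 0$. Hence $k[X]^G=k$, and
$(\lambda,\lambda,\lambda)$ is primitive by Lemma~\ref{mult} below. But
$Y=(G/B)^3$ has no open orbit, because $\dim Y=18>15=\dim G$.
\end{example}

\sct{Notation and conventions}\label{notation}

$\bullet$ Groups act on functions by $(h\cdot f)(x)=f(h^{-1}\cdot x)$.

\smallskip

$\bullet$ The torus $S:={\bf G}_m^d$ acts on
$E_{\lambda_1}\oplus\ldots\oplus E_{\lambda_d}$ by rescaling the summands.
We put
\[
H:=G\times S,\qquad
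\mathcal O:=\mathcal O_{\lambda_1}\times\ldots\times\mathcal O_{\lambda_d},
\qquad A:=k[X].
\]
As $\lambda_i\neq0$, we have $T\cdot v_{\lambda_i}=k^\times v_{\lambda_i}$.
Therefore $\mathcal O$ and its closure $X$ are $H$-stable.

\smallskip

$\bullet$ A function $f\in k(X)$ is {\it homogeneous of degree}
$n=(n_1,\ldots,n_d)$ if
$f(t\cdot x)=t_1^{n_1}\cdots t_d^{n_d}f(x)$ for all $t\in S$. Nonzero
homogeneous functions of distinct degrees are linearly independent over
$k$, being $S$-eigenvectors with distinct characters. Let $A_n\subseteq A$
consist of the restrictions to $X$ of the polynomials of multidegree $n$.
Then $A=\bigoplus_n A_n$ and every $A_n$ is $G$-stable, so
\begin{equation}\label{grading}\textstyle
A^G=\bigoplus_{n\in\mathbb Z_{\geqslant0}^d}A_n^G.
\end{equation}

$\bullet$ We use two textbook facts; see \cite[14.3, \S31, and 4.4]{hum}.
\begin{enumerate}
\item[(a)] Finite-dimensional $G$-modules are completely reducible, and in
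such a module a $B$-eigenvector of weight $\lambda$ generates a submodule
isomorphic to $E_\lambda$.
\item[(b)] (Chevalley) The image of a dominant morphism of irreducible
varieties contains a nonempty open subset of the target. In particular,
dense orbits are open.
\end{enumerate}

\sct{Main result}\label{main}

We prove the following statement.

\begin{theorem}[{\cite[Theorem 1]{popov}}]\label{thm}
For every $(\lambda_1,\ldots,\lambda_d)\in{\rm P}_{\gg}^d$:
\begin{enumerate}
\item[\rm(i)] if $G$ has an open orbit in $Y$, then the tuple is primitive;
\item[\rm(ii)] if the tuple is primitive and the $G$-action on $X$ is ample,
then $G$ has an open orbit in~$Y$.
\end{enumerate}
\end{theorem}

By Example~\ref{sl4}, ampleness cannot be omitted from (ii). Sufficient
conditions for it are given in \cite[Theorems 4 and 5]{popov}; they are
separate results, which we neither use nor reprove.

The link between open orbits in flag varieties and multiplicity one goes
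back to Vinberg and Kimel'fel'd \cite{vk}. For
$\lambda_1=\ldots=\lambda_d$, part (i) appears in \cite[Theorem 6]{popov0},
together with its converse when this weight is fundamental.

The proof in \cite{popov} runs as follows. Rosenlicht's theorem \cite{ros}
and the description of rational invariants of solvable groups by
semi-invariants \cite[Theorem 3.3]{pv2} show that the tuple is primitive
exactly when $S$ has an open orbit in the categorical quotient $X/\!\!/G$.
For (ii), one then takes a rational quotient of $X$ by $G$ and regularizes
the induced rational action of $S$. Ampleness allows one to lift the open
$S$-orbit to this model, and Rosenlicht's theorem leads back to $Y$.

We keep from \cite{popov} the idea of working with the action of
$G\times S$ on $X$, but use neither quotient. Our point is that the equation
which ampleness provides for a function of degree $0$ splits into
homogeneous equations, and that primitiveness turns each of these into an
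equation over $k$. This makes finite generation of invariants, the theorem
on semi-invariants, regularization, and the lifting of orbits unnecessary.

The other ingredients are known, and we prove them in full. Part (i) is the
classical evaluation at a point of the open orbit, cf.\,\cite{vk}.
Lemma~\ref{mult} is deduced in \cite{popov} from \cite[Theorem 2]{pv1}, and
\eqref{XY} is a part of \cite[Lemma 2]{popov}. Lemma~\ref{dense} is usually
quoted as a corollary of Rosenlicht's theorem. Its direct proof below uses
Artin's device of a shortest relation, whose application to rational
invariants is not new; cf.\,\cite[II.4.3.E]{kraft} and
\cite[Lemma 1.3]{bml}.

\sct{Invariants and open orbits}\label{lemmas}

The set $\mathcal O$ is a dense $G^d$-orbit in $X$, so it is open, and it
contains any open $H$-orbit of $X$. Sending vectors to the lines they span
makes $\mathcal O$ a locally trivial $G$-equivariant principal $S$-bundle
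over $Y$. The $H$-orbits in $\mathcal O$ are thus the preimages of the
$G$-orbits in $Y$, and
\begin{equation}\label{XY}
\mbox{$G$ has an open orbit in $Y$}\iff
\mbox{$H$ has an open orbit in $X$}.
\end{equation}

\begin{lemma}\label{mult}
$\dim A_n^G=c^0_{n_1\lambda_1,\ldots,n_d\lambda_d}$ for every
$n\in\mathbb Z_{\geqslant0}^d$.
\end{lemma}

\begin{proof}
The polynomials of multidegree $n$ in $x=(x_1,\ldots,x_d)$ are the linear
functions of the tensor
$x_1^{\otimes n_1}\otimes\ldots\otimes x_d^{\otimes n_d}$. Since
$\mathcal O$ is dense in $X$, the $G$-module $A_n$ is dual to the span $M$
of these tensors for $x\in\mathcal O$. We have
$M=M_1\otimes\ldots\otimes M_d$, where $M_i$ is the span of
$G\cdot v_{\lambda_i}^{\otimes n_i}$. By (a),
$M_i\simeq E_{n_i\lambda_i}$, and $\dim(M^*)^G$ is the multiplicity of the
trivial module in $M$.
\end{proof}

\begin{lemma}\label{dense}
If $k(X)^H=k$, then $H$ has an open orbit in $X$.
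\end{lemma}

\begin{proof}
Suppose that the morphism
\[
\varphi\colon H\times X\to X\times X,\qquad (h,x)\mapsto(x,h^{-1}\cdot x),
\]
is not dominant. Then some nonzero function
$\sum_{i=1}^m a_i\otimes b_i\in A\otimes A$, with $a_1,\ldots,a_m$ linearly
independent over $k$, vanishes on its image. So the system
\begin{equation}\label{system}
a_1\,(h\cdot b_1)+\ldots+a_m\,(h\cdot b_m)=0\quad\mbox{for all }h\in H
\end{equation}
has a nonzero solution $b=(b_1,\ldots,b_m)\in k(X)^m$. The solutions form a
$k(X)$-subspace, since $h\cdot(fb_i)=(h\cdot f)(h\cdot b_i)$. This subspace
is $H$-stable, since $h\cdot(g\cdot b_i)=(hg)\cdot b_i$.

Take a nonzero solution $b$ with the fewest nonzero coordinates, scaled so
that one of them is $1$. For every $g\in H$, the solution $g\cdot b-b$ has
fewer nonzero coordinates, so it is zero. Hence all $b_i$ lie in
$k(X)^H=k$, and \eqref{system} with $h=e$ contradicts the independence of
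the $a_i$.

Thus $\varphi$ is dominant, and by (b) its image contains a nonempty open
set $U$. Choose $x$ such that the open set $\{z\in X\mid(x,z)\in U\}$ is
nonempty. This set lies in $H\cdot x$, so $H\cdot x$ is open.
\end{proof}

\sct{Proof of Theorem \ref{thm}}\label{pf}

(i) By \eqref{XY}, some orbit $H\cdot x$ is open in $X$. A function in
$A_n^G$ that vanishes at $x$ vanishes on $H\cdot x$, and hence on $X$. So
evaluation at $x$ embeds $A_n^G$ in $k$ for every $n$. By Lemma~\ref{mult},
the tuple is primitive.

\smallskip

(ii) Let $f\in k(X)^H$; that is, $f$ is $G$-invariant and homogeneous of
degree $0$. By ampleness,
\begin{equation}\label{eq}
a_0+a_1f+\ldots+a_mf^m=0
\end{equation}
for some $a_0,\ldots,a_m\in A^G$, not all zero. Using \eqref{grading}, write
$a_j=\sum_na_{j,n}$ with $a_{j,n}\in A_n^G$. The function
$\sum_ja_{j,n}f^j$ is homogeneous of degree $n$, so \eqref{eq} gives
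\begin{equation}\label{eqn}
a_{0,n}+a_{1,n}f+\ldots+a_{m,n}f^m=0\quad\mbox{for every }n.
\end{equation}
Fix $n$ for which some coefficient of \eqref{eqn} is nonzero, and divide by
this coefficient. Since $\dim A_n^G\leqslant1$ by primitiveness and
Lemma~\ref{mult}, we obtain a nontrivial polynomial equation for $f$ over
$k$. As $k$ is algebraically closed, $f\in k$. Thus $k(X)^H=k$, and
Lemma~\ref{dense} and \eqref{XY} give an open $G$-orbit in $Y$.\qed

\begin{remark}
Semisimplicity of $G$, the characteristic of $k$, and the special form of
$X$ matter only for \eqref{XY} and Lemma~\ref{mult}. So let $G$ be any
connected algebraic group and $S$ any torus over an algebraically closed
field, and let $G\times S$ act on an irreducible affine variety $X$. Grade
$k[X]$ by the characters of $S$. The same proof shows that if $G\times S$
has an open orbit, then all $S$-weight spaces of $k[X]^G$ have dimension at
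most $1$, and that the converse holds when the action of $G$ is ample.
\end{remark}

\end{document}
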